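\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\run}[1]{\langle #1 \rangle}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\no}{no}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Representation stability by sorting singletons]{Representation stability for disks in a strip by sorting singletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert proved that the $j$th integral homology of the configuration space of labeled disks in a strip of width $2$ is a finitely generated $\FI_{j+1}$--module, and proved an analogous theorem for no--$k$--equal spaces of the line. We give one short proof of both theorems. Forgetting the order of adjacent singletons in each cell embeds the homology in an explicit $\FI_d$--module, from which it inherits its structure. The proof needs no discrete Morse theory and no relations among homology classes.
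\end{abstract}

\maketitle

\section{Introduction}

Let $\config(n,w)$ be the space of placements of $n$ labeled disks of diameter $1$, with disjoint interiors, in the strip $\mathbb{R}\times[0,w]$. Let $\no_k(n,\mathbb{R})$ be the space of points of $\mathbb{R}^n$ at which no $k$ coordinates agree. The symmetric group $S_n$ acts on both spaces by relabeling. All homology in this paper has integer coefficients.

The homology of $\no_k(n,\mathbb{R})$ was computed by Bj\"orner and Welker~\cite{BW}, and the study of $\config(n,w)$ began with Alpert, Kahle, and MacPherson~\cite{AKM}. In both families the Betti numbers can grow exponentially in $n$, and the cause is the same. Some cycles, such as two disks orbiting each other in a strip of width $2$, are barriers that another disk cannot pass. A row of $b$ barriers leaves $b+1$ gaps in which to put each further disk.

The category $\FI_d$, studied by Ramos~\cite{Ramos} as an extension of the category $\FI$ of~\cite{CEF}, keeps track of such choices. Its objects are the sets $[n]=\{1,\ldots,n\}$ for $n\geq 0$. A morphism $(\varphi,c)\colon[n]\to[m]$ consists of an injection $\varphi$ and a coloring $c\colon[m]\setminus\varphi([n])\to\{0,\ldots,d-1\}$. In a composite, the second injection carries along the colors assigned by the first morphism. An \term{$\FI_d$--module} is a functor $M$ from $\FI_d$ to abelian groups, and the elements of $M_n=M([n])$ are said to have degree $n$. The module is \term{finitely generated} if the images of finitely many elements span every $M_n$.

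We reprove the two main theorems of Alpert~\cite{Alpert}.

\begin{theorem}\label{thm-strip}
For every $j\geq 0$, the groups $H_j(\config(n,2))$ form an $\FI_{j+1}$--module, generated by finitely many elements of degree at most $3j$.
\end{theorem}

\begin{theorem}\label{thm-line}
Let $k\geq 3$. If $k-2$ does not divide $j$, then $H_j(\no_k(n,\mathbb{R}))=0$. If $j=b(k-2)$, then the groups $H_j(\no_k(n,\mathbb{R}))$ form an $\FI_{b+1}$--module, generated by finitely many elements of degree $bk$.
\end{theorem}

The module structures are those of~\cite{Alpert}, up to orientation conventions: permutations act by relabeling, and a new label of color $i$ goes into the $i$th gap. The statement in~\cite{Alpert} also allows $k=2$, but that case has to be excluded. The rank of $H_0(\no_2(n,\mathbb{R}))$ is $n!$, whereas the ranks of a finitely generated $\FI_d$--module grow at most exponentially.

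The difficulty is to show that inserting a disk between barriers is well defined on homology and compatible with relabeling. Alpert finds a basis by discrete Morse theory and defines insertion on that basis. Permutations do not preserve the basis, so she then proves two commutation relations, and proves that these relations suffice to define an $\FI_d$--module. Alpert and Manin~\cite[Section~8]{AM} give a second proof. Starting again from a basis found by discrete Morse theory, they derive a presentation of the homology as a twisted algebra and check that insertion respects its relations.

Our proof avoids these verifications by performing the insertion in a larger group. Each cell of the usual cellular model is a row of blocks of labels. Sorting each run of one-element blocks defines a map $\pi$ from homology to a group $F_n$, which is an $\FI_d$--module by inspection. We show that $\pi$ is injective and that its image is a submodule. Both facts are read off from a basis for homology, which we obtain from one triangular change of basis in the chain complex.

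The basis itself is known. For the strip it is a variant of the one in~\cite[Theorem~4.3]{Alpert}, and we take from that paper the idea of comparing cycles by their lexicographically greatest cells. For no--$k$--equal spaces it appears in Dobrinskaya and Turchin~\cite[Sections~3--4]{DT}, who build on work of Baryshnikov~\cite{Bar}. In that setting the coordinates of $\pi$ are cellular versions of Baryshnikov's cocycles, and the injectivity of $\pi$ corresponds to the triangular pairing described in~\cite[Section~4]{DT}. Our change of basis is in the spirit of Anick's resolution~\cite{Anick}. What we add is the direct splitting of the chain complex and the use of $\pi$ to obtain the module structure. Beyond textbook facts, the only result we assume is the cellular model for $\config(n,2)$ from~\cite{AKM}, on which the earlier proofs also rely.

Section~\ref{sec-cells} sets up the cell complexes. Section~\ref{sec-split} splits their chain complexes, and Section~\ref{sec-sort} defines $\pi$ and proves both theorems. Section~\ref{sec-conclusion} comments on freeness and on wider strips.

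\section{Cell complexes and their symbols}\label{sec-cells}

Fix $w\geq 2$, and let $X$ be a finite set of positive integers, called labels. The permutohedron $P(X)\subset\mathbb{R}^X$ is the convex hull of the bijections $X\to[\abs{X}]$. Its faces correspond to the ordered partitions $B_1\mid\cdots\mid B_r$ of $X$, and passing to a smaller face subdivides the parts; see~\cite[Lecture~0]{Ziegler}. We call such a partition a \term{symbol} and its parts \term{blocks}. The face $B_1\mid\cdots\mid B_r$ is a translate of $P(B_1)\times\cdots\times P(B_r)$ and has dimension $\sum(\abs{B_i}-1)$. The coordinates of its barycenter are constant on each block and increase strictly from one block to the next. For $X=\emptyset$ we have a single point, with the empty symbol.

Let $\desc(X,w)$ be the union of the faces whose blocks all have size at most $w$. The following lemma is known (see~\cite{Bjorner}), and we include a proof.

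\begin{lemma}\label{lem-line}
The $S_n$--equivariant inclusion $\desc([n],w)\subset\no_{w+1}(n,\mathbb{R})$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Translating along $(1,\ldots,1)$ and shrinking toward the center of $P([n])$ do not change which coordinates agree. So $\no_{w+1}(n,\mathbb{R})$ deformation retracts to its intersection $Y$ with $P([n])$. Subdivide $P([n])$ barycentrically. On the open simplex given by a chain of faces $f_0\subset\cdots\subset f_s$, two coordinates agree exactly when their labels share a block of $f_0$. Hence $Y$ is the union of the open simplices that have a vertex in the full subcomplex $\desc([n],w)$. Shrinking the weights of the other vertices to zero deformation retracts $Y$ to this subcomplex.
\end{proof}

The model for the strip is a cube complex $\cell(X,2)$. Its symbols are as above, except that each block is either a single label or an \emph{ordered} pair $p\,q$. The pair $p\,q$ is an edge directed from $p\mid q$ to $q\mid p$, and each cell is the product of its blocks.

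\begin{theorem}[{\cite[Theorem~3.1]{AKM}}]\label{thm-akm}
The space $\config(n,2)$ is homotopy equivalent to $\cell([n],2)$.
\end{theorem}

The equivalence in~\cite{AKM} is composed of a rescaling, an inclusion, and the nerve map of an open cover whose sets are permuted by $S_n$. It therefore commutes with relabeling on homology.

We identify each two-element set with its descending ordered pair, which makes $\desc(X,2)$ a subcomplex of $\cell(X,2)$. Thus a block of $\cell(X,2)$ is either a set of size at most $2$ or an \term{ascending pair} $p\,q$ with $p<q$.

From now on $C(X)$ denotes the cellular chain complex of either $\desc(X,w)$ (the \term{line case}) or $\cell(X,2)$ (the \term{strip case}, in which $w=2$). A block is a \term{singleton} if it has one label and is \term{full} if it has $w$ labels. For a set $T$ of labels, $\run{T}$ denotes the symbol that lists the elements of $T$ as singletons in increasing order.

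Orient singletons positively, orient ordered pairs as above, and orient all other blocks arbitrarily. Give each cell the product orientation. Concatenation of symbols with disjoint labels then extends bilinearly to chains, and
\begin{equation}\label{eq-leibniz}
\del(u\mid v)=\del u\mid v+(-1)^{\dim u}\,u\mid\del v.
\end{equation}
A block with two labels $p,q$ has boundary $\pm(p\mid q-q\mid p)$. In general, a set $A$ viewed as the top cell of $P(A)$ has boundary
\begin{equation}\label{eq-block}
\del A=\sum\pm\,A'\mid A'',
\end{equation}
summed over the ordered partitions of $A$ into two nonempty sets. Relabeling by an injection $\varphi$ is a chain map that commutes with concatenation. It takes singletons to singletons, and takes each other block to a block of the same size, up to sign.

A \term{barrier} is a $(w-1)$--cycle of one of the following two kinds:
\begin{itemize}
\item the sphere $\del A$ with $\abs{A}=w+1$, which lies in $C(A)$ by~\eqref{eq-block};
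\item in the strip case, the circle $p\,q+q\,p$.
\end{itemize}

\section{Splitting the chain complex}\label{sec-split}

Order the blocks as follows. The block with the larger maximum label is greater, and if the maxima agree, the block with \emph{fewer} labels is greater. Break the remaining ties in any fixed way that puts each ascending pair above its reverse. Order the symbols on $X$ lexicographically, reading blocks from left to right.

The \term{leading symbol} of a nonzero chain is the greatest symbol that occurs in it. Leading symbols concatenate when chains are concatenated. For $p<q$, the leading symbol of $p\,q+q\,p$ is $p\,q$. The leading symbol of $\del A$ is $m\mid A\setminus\{m\}$ with $m=\max A$, because the singleton $m$ is the greatest block contained in $A$. In both cases the leading coefficient is $\pm1$.

Call a pair $(T,A)$ of disjoint subsets of $X$ \term{admissible} if $2\leq\abs{A}\leq w+1$ and the greatest element of $T\cup A$ lies in $A$.

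\begin{lemma}\label{lem-chains}
Consider $\run{X}$ together with the following chains, where $v$ ranges over all symbols on the remaining labels of $X$:
\begin{enumerate}
\item $\run{T}\mid A\mid v$, for $(T,A)$ admissible and $\abs{A}\leq w$;
\item $\run{T}\mid\del A\mid v$, for $(T,A)$ admissible;
\item in the strip case, $\run{T}\mid(p\,q+q\,p)\mid v$, for $p<q$ and any $T\subseteq X\setminus\{p,q\}$.
\end{enumerate}
Every symbol on $X$ is the leading symbol of exactly one of these chains, and these chains form a $\mathbb{Z}$--basis of $C(X)$.
\end{lemma}

\begin{proof}
Write a symbol $u\neq\run{X}$ as $\run{S}\mid B\mid v$, where $\run{S}$ is its longest initial run of increasing singletons, possibly empty, and $B$ is the next block. If $B$ is an ascending pair, then $u$ leads the chain~(3) with $T=S$. Otherwise let $m=\max(S\cup B)$. If $m\in B$, then $\abs{B}\geq2$ by the choice of $S$, and $u$ is the chain~(1) with $(T,A)=(S,B)$. If $m\in S$, then $u$ leads the chain~(2) with $(T,A)=(S\setminus\{m\},B\cup\{m\})$.

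Conversely, this procedure recovers each chain in (1)--(3) from its leading symbol. So the matrix expressing the chains in terms of symbols is square and triangular, with diagonal entries $\pm1$.
\end{proof}

A symbol is \term{sorted} if each of its blocks is a singleton or full, and any two adjacent singletons are in increasing order.

\begin{lemma}\label{lem-basis}
The homology of $C(X)$ has a $\mathbb{Z}$--basis represented by the cycles
\begin{equation}\label{eq-row}
\run{T_0}\mid z_1\mid\run{T_1}\mid\cdots\mid z_b\mid\run{T_b}
\end{equation}
in which $b\geq0$, each $z_i$ is a barrier, and $(T_{i-1},A)$ is admissible whenever $z_i=\del A$. The leading symbols of these cycles are sorted and distinct.
\end{lemma}

\begin{proof}
By~\eqref{eq-leibniz}, grouping the basis of Lemma~\ref{lem-chains} as follows writes $C(X)$ as a direct sum of subcomplexes. In each case $Y$ denotes the set of remaining labels.
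\begin{itemize}
\item The symbol $\run{X}$ spans a copy of $\mathbb{Z}$.
\item For each admissible $(T,A)$ with $\abs{A}\leq w$, the chains $\run{T}\mid A\mid v$ and $\run{T}\mid\del A\mid v$ span a copy of $(\mathbb{Z}\xrightarrow{\,\cong\,}\mathbb{Z})\otimes C(Y)$, which is acyclic.
\item The other chains have the form $\run{T}\mid z\mid v$ with $z$ a barrier. For fixed $T$ and $z$ they span a copy of $C(Y)$, shifted up in dimension by $w-1$.
\end{itemize}
By induction on $\abs{X}$, the homology therefore has a basis consisting of $\run{X}$ and the cycles $\run{T}\mid z\mid y$, with $(T,z)$ as in the last item and $y$ a basis cycle on $Y$. These are the cycles~\eqref{eq-row}.

The leading symbol of $\run{T}\mid z\mid y$ consists of an increasing run of singletons, then a full block, then the leading symbol $v$ of $y$. So it is sorted, by induction. It determines $T$, $z$, and $v$ by Lemma~\ref{lem-chains}, and $v$ determines $y$ by induction.
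\end{proof}

\section{$\FI_d$--module from sorted symbols}\label{sec-sort}

Define a linear map $\pi\colon C(X)\to C(X)$ on symbols as follows. If $u$ has a block that is neither a singleton nor full, then $\pi(u)=0$. (This never happens when $w=2$.) Otherwise $\pi(u)$ is the sorted symbol obtained by putting each maximal run of singletons of $u$ in increasing order. For example, in the strip case,
\[\pi(6\mid 2\mid 5\,1\mid 7\mid 3\mid 4)=2\mid 6\mid 5\,1\mid 3\mid 4\mid 7.\]

\begin{lemma}\label{lem-inject}
The map $\pi$ vanishes on boundaries, and the map it induces on homology is injective.
\end{lemma}

\begin{proof}
By~\eqref{eq-leibniz}, the boundary of a symbol is a signed sum of chains $u\mid\del B\mid v$, where $B$ is a block with $2\leq\abs{B}\leq w$. If $\abs{B}=2$, the two terms have opposite signs and differ by an exchange of adjacent singletons, so they cancel under $\pi$. If $\abs{B}\geq3$, then by~\eqref{eq-block} every term has a block that is neither a singleton nor full. Thus $\pi\del=0$.

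By Lemma~\ref{lem-basis}, a nonzero homology class is represented by a cycle $z$ whose leading symbol $e$ is sorted. The map $\pi$ fixes $e$. It sends every other symbol of $z$ to zero or to a symbol less than $e$, since sorting never increases a symbol. So $e$ occurs in $\pi(z)$, and $\pi(z)\neq0$.
\end{proof}

Now fix $b\geq0$ and put $j=b(w-1)$. Let $F_n$ be the free abelian group on the sorted symbols of dimension $j$ on $[n]$. These are the symbols
\[\run{T_0}\mid B_1\mid\run{T_1}\mid\cdots\mid B_b\mid\run{T_b}\]
in which the $B_i$ are full blocks. Let a morphism $(\varphi,c)$ of $\FI_{b+1}$ send this symbol to
\[\run{T_0'}\mid\varphi B_1\mid\run{T_1'}\mid\cdots\mid\varphi B_b\mid\run{T_b'},
\qquad\text{where }T_i'=\varphi(T_i)\cup c^{-1}(i).\]
The rule $T_i\mapsto T_i'$ is exactly how colors compose in $\FI_{b+1}$, so $F$ is an $\FI_{b+1}$--module. Lemma~\ref{lem-inject} embeds $H_j(C([n]))$ in $F_n$. The embedding is $S_n$--equivariant, because sorting before a relabeling does not affect the result of sorting after it.

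\begin{lemma}\label{lem-sub}
The groups $\pi H_j(C([n]))$ form an $\FI_{b+1}$--submodule of $F$. In the resulting module structure on homology, $(\varphi,c)$ sends the class of
\[x=\run{T_0}\mid z_1\mid\run{T_1}\mid\cdots\mid z_b\mid\run{T_b}\]
to the class of
\[x'=\run{T_0'}\mid\varphi z_1\mid\run{T_1'}\mid\cdots\mid\varphi z_b\mid\run{T_b'},\]
for any $(w-1)$--cycles $z_i$ and sets $T_i$ whose labels partition $[n]$.
\end{lemma}

\begin{proof}
We claim that $(\varphi,c)_*\pi(x)=\pi(x')$. Both sides make sense for arbitrary $(w-1)$--chains $z_i$ and are multilinear in them, so we may take each $z_i$ to be a single symbol. If some block is neither a singleton nor full, both sides vanish. Otherwise each $z_i$, having dimension $w-1$, contains exactly one full block. Then $\run{T_i}$ is part of the run of singletons that has exactly $i$ full blocks to its left. Both sides are obtained by relabeling $x$, adding $c^{-1}(i)$ to that run for each $i$, and sorting. This proves the claim.

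When the $z_i$ are cycles, so is $x'$. By Lemma~\ref{lem-basis} the classes of the cycles $x$ span $H_j(C([n]))$, so the image of $\pi$ is preserved by every morphism.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-strip} and~\ref{thm-line}]
By Theorem~\ref{thm-akm} and Lemma~\ref{lem-line}, the groups in question are equivariantly isomorphic to $H_j(C([n]))$, in the strip case and in the line case with $w=k-1$ respectively. The cycle~\eqref{eq-row} has dimension $b(w-1)$, so the homology vanishes in dimensions not divisible by $w-1$. For $j=b(w-1)$, Lemmas~\ref{lem-inject} and~\ref{lem-sub} give the $\FI_{b+1}$--module structure.

To see finite generation, take a basis cycle~\eqref{eq-row}. Let $\varphi\colon[m]\to[n]$ be the increasing injection onto the labels of its barriers, and let $c$ give the elements of $T_i$ the color $i$. By Lemma~\ref{lem-sub}, the class of the cycle is, up to sign, the image under $(\varphi,c)$ of the class of a concatenation of $b$ barriers on $[m]$. There are finitely many such concatenations. In the strip case $b=j$ and $m\leq3j$, and in the line case $m=b(w+1)=bk$.
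\end{proof}

\section{Conclusion}\label{sec-conclusion}

In the strip case, $F$ is the free $\FI_{j+1}$--module on the single generator $1\,2\mid3\,4\mid\cdots\mid(2j-1)\,(2j)$. So $H_j(\config(n,2))$ is a submodule of a free module. The last question in~\cite{Alpert} asks whether the homology modules are themselves free, and a count of Betti numbers shows that for $b\geq1$ they are not.

Indeed, on $n\geq1$ given labels, the number of choices for a factor $\run{T_{i-1}}\mid z_i$ of~\eqref{eq-row} is $\binom{n-1}{w}$, plus $\binom{n}{2}$ in the strip case. This is a polynomial in $n$ with value $(-1)^w$ at $n=0$. Hence, for some polynomial $g$,
\[\sum_{n\geq0}\rank H_j(C([n]))\,\frac{t^n}{n!}=\bigl(e^t g(t)-(-1)^w\bigr)^b\,e^t.\]
For a finitely generated free $\FI_{b+1}$--module the corresponding series is $e^{(b+1)t}$ times a polynomial. The term $\pm e^t$ above rules this out.

The proof does not extend as it stands to $\config(n,w)$ with $w\geq3$. There an orbiting pair is still nonzero in homology, but its blocks are no longer full, so $\pi$ would send it to zero. Alpert and Manin~\cite[Section~8]{AM} give evidence that no natural $\FI_d$--module structure exists over $\mathbb{Z}$ for these widths, while Wawrykow~\cite{Waw} constructs one over $\mathbb{Q}$. It would be interesting to know whether his modules also embed in free modules by a map defined on cells.

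\end{document}
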